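\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RAR}{\emph{Random-Action-Removal}}
\newcommand{\sink}{\operatorname{sink}}
\newcommand{\sm}{\setminus}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bv}{\bm{v}}

\title{A short analysis of the \RAR\ algorithm\\ for 2-player turn-based games and non-binary AUSOs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
\noindent
We give a short proof of Zwick's bound for the \RAR\ algorithm, which finds the sink of an Acyclic Unique Sink Orientation (AUSO) of a non-binary hypercube and thereby solves 2-player turn-based stochastic games. Zwick (2026) showed that with $n$ states and $m=2n+k$ actions, the expected length of the path followed by the algorithm is at most $(n+k)\,e^{2\sqrt{n\Phi(k/n)}}$, where $\Phi$ is defined by a differential equation. This implies a bound of $e^{O(\sqrt{n\ln(m/n)})}$, up to polynomial factors. His proof applies a discrete WKB method to a bivariate recurrence relation.

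We show that this recurrence has an elementary generating function. Evaluating it at a single point gives an explicit bound with two free parameters. One choice of the parameters gives $e^{\sqrt{8n\ln(m/n)}}$ in a line. The best choice gives $e^{2\sqrt{n\Phi(k/n)}}$, which is Zwick's bound without the factor $n+k$, and also gives $\Phi$ in parametric closed form.
\end{abstract}

\section{Introduction}

Kalai \cite{Kal92} and Matou\v{s}ek, Sharir and Welzl \cite{MSW96} discovered the first subexponential randomized simplex algorithms. Ludwig \cite{Lud95} carried the idea over to binary stochastic games, and G\"artner \cite{Gar02} proved a bound of $e^{2\sqrt n}$ for Acyclic Unique Sink Orientations (AUSOs) of the binary $n$-cube. Bj\"orklund and Vorobyov \cite{BV05,BV07} treated games with $n$ states and any number $m$ of actions. Their algorithm, now called \RAR, inherits a bound of $e^{O(\sqrt{n\ln(m/\sqrt n)})}$ from \cite{MSW96}.

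Zwick \cite{Zwi26} recently replaced $m/\sqrt n$ by $m/n$ in this bound. (A more involved algorithm of Hansen and Zwick \cite{HZ15} achieves a bound of the same form.) He first bounds the expected length of the path followed by the algorithm by the solution $F(n,k)$ of a recurrence relation, where $k=m-2n$. His main theorem \cite[Theorem~8.2]{Zwi26} then states that
\[ F(n,k)\;\le\;(n+k)\,e^{2\sqrt{n\Phi(k/n)}}\;, \]
where $\Phi$ grows logarithmically and is specified by a nonlinear differential equation. The proof handles the binary case and the case $k\le n$ separately. For $k>n$ it verifies a WKB ansatz by induction. This requires an existence theorem and a comparison principle for the differential equation, the concavity of $\Phi$ and of the exponent in each variable, and second-order estimates whose errors are absorbed by the factor $n+k$. We know of no other proof.

We prove the theorem, without the factor $n+k$, by solving the recurrence exactly. It is remarked in \cite{Zwi26} that generating functions do not seem to apply easily. They do apply once $k$ is replaced by $N=n+k$, the number of actions outside the current strategy. The sum in the recurrence becomes a convolution, the binary case stops being special, and the generating function turns out to be a product of powers of linear factors. Its coefficients are nonnegative, so evaluating it at a point shows that
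\begin{equation}\label{eq:key}
 \ln F(n,k)\;\le\;\lambda n+\mu(n+k)+\frac1\lambda\ln\Bigl(1+\frac\lambda\mu\Bigr)
 \qquad\text{for all }\lambda,\mu>0\;.
\end{equation}
The three bounds $e^{2\sqrt{n+k}}$, $e^{\sqrt{8n\ln(m/n)}}$ and $e^{2\sqrt{n\Phi(k/n)}}$ all follow by substituting values for $\lambda$ and~$\mu$. The differential equation plays no part in bounding $F$. We use it only to check that the function we obtain is Zwick's $\Phi$.

Our proofs are self-contained, but several ingredients are borrowed. The recurrence, and the frozen-state argument behind it, are due to Zwick \cite{Zwi26} and build on \cite{MSW96,Gar02}. We only change the bookkeeping. Generating functions were used in \cite{MSW96} for the recurrence of general LP-type problems, and bounding a nonnegative coefficient by a value of the series is the standard saddle-point bound \cite{FS09}. What is new here is the exact solution of Zwick's recurrence, inequality \eqref{eq:key}, and the formula for $\Phi$.

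Several results that appeared after \cite{Zwi26} address other algorithms. Hansen and Zwick \cite{HZ26} find the sink of a binary AUSO with $e^{\sqrt{(2+o(1))n}}$ expected queries, and Balig\'acs, Disser and Mosis \cite{BDM26} show that $n^{\Omega(\log n)}$ queries are needed. For turn-based stochastic mean-payoff games, an algorithm that is quasipolynomial in the bit length of the input was announced in \cite{Ope26}.

\subsection*{Paper organization}

Sections~\ref{S:AUSO} and~\ref{S:alg} define AUSOs and the algorithm, and Section~\ref{S:analysis} derives the recurrence. Section~\ref{S:solve} solves it and proves \eqref{eq:key}. The $e^{O(\sqrt{n\ln(m/n)})}$ bound is obtained in Section~\ref{S:simple}, and the main theorem in Section~\ref{S:tight}. Appendix~\ref{A:Phi}, on which neither result depends, recovers Zwick's explicit upper estimate of $\Phi$.

\section{Acyclic Unique Sink Orientations (AUSOs)}\label{S:AUSO}

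Let $A_1,\dots,A_n$ be disjoint nonempty finite sets. We call the elements of $A_j$ the \emph{actions} of \emph{state}~$j$, and put $m=\sum_j|A_j|$. The \emph{hypercube} has vertex set $\prod_j A_j$, two vertices being adjacent when they differ in one state. A vertex $\ba=(a_1,\dots,a_n)$ \emph{uses} the actions $a_1,\dots,a_n$. A \emph{subcube} is obtained by replacing each $A_j$ by a nonempty subset. An orientation $H$ of the edges is an \emph{AUSO} if it has no directed cycle and each subcube has exactly one sink \cite{SW01,GMR08}. We write $\sink(H)$ for the sink, $H\sm r$ for the subcube of vertices that do not use the action $r$, and $\ba[r]$ for the vertex obtained from $\ba$ by switching to $r$ in the state of $r$.

In a non-degenerate 2-player turn-based stochastic game, the positional strategies of one player form an AUSO. Its edges are the improving switches and its sink is an optimal strategy; see \cite[Section~3]{Zwi26}. Bounds for AUSOs therefore apply to these games, and we need not mention games again.

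\section{The \RAR\ Algorithm}\label{S:alg}

Given an AUSO $H$ and a starting vertex $\ba$, the algorithm proceeds as follows.
\begin{enumerate}
\item If $H$ has a single vertex, return $\ba$.
\item Pick $r$ uniformly at random among the actions of $H$ that $\ba$ does not use.
\item (\emph{First call.}) Run the algorithm on $(H\sm r,\ba)$, obtaining $\bb=\sink(H\sm r)$.
\item Let $\bc=\bb[r]$. If the edge between $\bb$ and $\bc$ points to $\bb$, return $\bb$.
\item (\emph{Second call.}) Otherwise, move from $\bb$ to $\bc$ and return the result of the algorithm on $(H,\bc)$.
\end{enumerate}
The only edge at $\bb$ that is missing from $H\sm r$ is the one tested in step~4, so the second call is made exactly when $\bb\ne\sink(H)$. The moves form a directed path from $\ba$ to $\sink(H)$. As in \cite{Zwi26}, the \emph{length} of this path is its number of vertices. At most $m-n+1$ calls start at any one vertex, so the length bounds the running time up to a polynomial factor.

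\section{Analyzing the \RAR\ algorithm}\label{S:analysis}

States with a single action can be discarded, so the input may be assumed to have $m=2n+k$ actions with $k\ge0$.

\begin{definition}[Zwick \cite{Zwi26}]\label{D:F}
Let $F(0,k)=1$ for $k\ge0$, and for $n,k\ge1$ let
\[ F(n,k)=F(n,k-1)+\frac1{n+k}\sum_{i=1}^nF(n-i,k)\;,\qquad
   F(n,0)=F(n-1,0)+\frac1n\sum_{i=1}^nF(n-i,0)\;. \]
\end{definition}

We encode $F$ by a sequence of polynomials indexed by $N=n+k$.

\begin{definition}\label{D:G}
Let $g_0(x)=1$ and
\begin{equation}\label{eq:g}
 g_N(x)\;=\;g_{N-1}(x)+\frac1N\sum_{i=1}^N x^i g_{N-i}(x)\;,\qquad N\ge1\;.
\end{equation}
For $n,N\ge0$, let $G(n,N)$ be the sum of the coefficients of $x^0,\dots,x^n$ in $g_N(x)$.
\end{definition}

By induction, $g_N$ has degree at most $N$ and constant term $1$, and its coefficients are nonnegative and at least as large as those of $g_{N-1}$. Hence $G(n,0)=G(0,N)=1$, and \emph{$G$ is nondecreasing in both arguments}. Adding up the coefficients of $x^0,\dots,x^n$ in \eqref{eq:g} gives
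\begin{equation}\label{eq:G}
 G(n,N)\;=\;G(n,N-1)+\frac1N\sum_{i=1}^{\min\{n,N\}}G(n-i,N-i)\;,\qquad N\ge1\;.
\end{equation}
For $N=n+k$ with $k\ge1$, this is the first recurrence of Definition~\ref{D:F}. For $N=n$ it is the second, since $\deg g_{n-1}\le n-1$ implies $G(n,n-1)=G(n-1,n-1)$. Therefore
\[ F(n,k)\;=\;G(n,n+k)\;. \]

We now relate $G$ to the algorithm. Fix an injective real function $f$ on the vertices of the input that increases along directed edges. The sink of a subcube is then its vertex of largest $f$-value.

\begin{definition}[Frozen states and live actions]
For a subcube $H$ and a vertex $\ba$ of $H$, let $L_j$ be the set of actions of state $j$ that are used by some vertex $\bv$ of $H$ with $f(\bv)\ge f(\ba)$. State $j$ is \emph{frozen} if $L_j=\{a_j\}$. The actions in $\bigcup_j(L_j\sm\{a_j\})$ are \emph{live}.
\end{definition}

There are $\sum_j(|L_j|-1)$ live actions. The sets $L_j$ can only shrink when an action is removed from~$H$, or when $\ba$ is replaced by a vertex of larger $f$-value.

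\begin{lemma}\label{L:alg}
If $(H,\ba)$ has $d$ unfrozen states and $M$ live actions, then the expected length of the path constructed on $(H,\ba)$ is at most $G(d,M)$. In particular, on an AUSO with $n$ states and $2n+k$ actions it is at most $G(n,n+k)=F(n,k)$.
\end{lemma}

\begin{proof}
We use induction on the number of actions of $H$ and, for fixed $H$, downward induction on $f(\ba)$. Let $\bs=\sink(H)$. If $M=0$, then $\ba=\bs$ and the length is $1$. Assume $M\ge1$. We show that the bound holds whether or not the chosen action $r$ is live.

If $r$ is not live, then $\bs$ does not use it. The first call returns $\bs$ and there is no second call. By induction and monotonicity, the expected length is at most $G(d,M)$.

Now condition on $r$ being live, so that it is uniform among $M$ actions. The first call has at most $M-1$ live actions and contributes at most $G(d,M-1)$. There is a second call only if $\bs$ uses~$r$. Let $b_1,\dots,b_h$ be the actions used by $\bs$ but not by $\ba$, numbered so that
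\[ f(\sink(H\sm b_1))\;\le\;\dots\;\le\;f(\sink(H\sm b_h))\;. \]
They are live and belong to distinct unfrozen states, so $h\le\min\{d,M\}$. If $r=b_i$, the second call starts at a vertex $\bc$ with $f(\bc)>f(\sink(H\sm b_i))\ge f(\ba)$. Thus no vertex $\bv$ with $f(\bv)\ge f(\bc)$ lies in any of $H\sm b_1,\dots,H\sm b_i$. All such vertices use $b_1,\dots,b_i$, so $i$ sets $L_j$ of size at least two have become singletons. The second call therefore has at most $d-i$ unfrozen states and at most $M-i$ live actions. In total, the conditional expected length is at most
\[ G(d,M-1)+\frac1M\sum_{i=1}^hG(d-i,M-i)\;\le\;G(d,M)\;, \]
by \eqref{eq:G}. The last claim follows by monotonicity, as $d\le n$ and $M\le n+k$.
\end{proof}

\section{Solving the recurrence for $F(n,k)$}\label{S:solve}

\begin{lemma}\label{L:gf}
For $0<x,z<1$,
\[ D(z)\;:=\;(1-z)\sum_{N\ge0}g_N(x)z^N\;=\;\left(\frac{1-xz}{1-z}\right)^{x/(1-x)}. \]
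\end{lemma}

\begin{proof}
Fix $x$ and regard $D=1+\sum_{N\ge1}(g_N-g_{N-1})z^N$ as a formal power series in $z$. By \eqref{eq:g},
\[ D'(z)\;=\;\sum_{N\ge1}z^{N-1}\sum_{i=1}^Nx^ig_{N-i}\;=\;\frac{x}{1-xz}\cdot\frac{D(z)}{1-z}\;. \]
Together with $D(0)=1$, this equation determines every coefficient of $D$. The claimed expression is analytic for $|z|<1$, equals $1$ at $z=0$, and has logarithmic derivative $\frac{x}{(1-xz)(1-z)}$. So $D$ is its Taylor series, and all the series converge for $|z|<1$.
\end{proof}

The next lemma is inequality \eqref{eq:key}.

\begin{lemma}\label{L:key}
Let $n,k\ge0$ and $N=n+k$. For all $\lambda,\mu>0$,
\[ \ln F(n,k)\;\le\;\lambda n+\mu N+\frac1\lambda\ln\Bigl(1+\frac\lambda\mu\Bigr)\;. \]
\end{lemma}

\begin{proof}
Put $x=e^{-\lambda}$ and $z=e^{-\mu}$. The coefficients of $g_N$ are nonnegative, so $G(n,N)\,x^n\le g_N(x)$. As $g_N(x)\le g_j(x)$ for $j\ge N$, we get
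\[ F(n,k)\,x^nz^N\;\le\;g_N(x)\,z^N\;=\;(1-z)\sum_{j\ge N}g_N(x)z^j\;\le\;D(z)\;. \]
Now apply Lemma~\ref{L:gf} and take logarithms, noting that
\[ \frac{x}{1-x}=\frac1{e^\lambda-1}\le\frac1\lambda\qquad\text{and}\qquad
   1\le\frac{1-xz}{1-z}=1+\frac{1-e^{-\lambda}}{e^\mu-1}\le1+\frac\lambda\mu\;.\qedhere \]
\end{proof}

\section{Simple upper bounds on $F(n,k)$}\label{S:simple}

\begin{corollary}\label{C:simple}
For $n\ge1$, $k\ge0$ and $m=2n+k$,
\[ F(n,k)\le e^{2\sqrt{n+k}}\qquad\text{and}\qquad F(n,k)\le e^{\sqrt{8n\ln(m/n)}}\;. \]
\end{corollary}

\begin{proof}
For the first bound, take $\mu=1/\sqrt N$ in Lemma~\ref{L:key} and let $\lambda\to0$. For the second, take $\mu=\lambda n/N$. Then $1+\lambda/\mu=m/n$, and the lemma reads $\ln F(n,k)\le2\lambda n+\frac1\lambda\ln\frac mn$. Choose $\lambda=\sqrt{\ln(m/n)/(2n)}$.
\end{proof}

With Lemma~\ref{L:alg}, this already proves the $e^{O(\sqrt{n\ln(m/n)})}$ bound for the algorithm.

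\section{The tighter upper bound on $F(n,k)$}\label{S:tight}

Zwick's function is $\Phi(\alpha)=1+\alpha$ for $0\le\alpha\le1$. For $\alpha\ge1$ it is the solution of
\begin{equation}\label{eq:ode}
 \Phi'\;=\;\frac{\Phi-\sqrt{\Phi^2-\frac{4\alpha}{1+\alpha}\Phi}}{2\alpha}\;,\qquad\Phi(1)=2\;.
\end{equation}
In other words, $\Phi'$ is the smaller root of the quadratic equation $\alpha(\Phi')^2-\Phi\Phi'+\frac{\Phi}{1+\alpha}=0$.

For $u>0$, define
\[ X=e^{-u}-1+u\;,\qquad Y=e^u-1-u\;. \]
These functions arise from optimizing Lemma~\ref{L:key}: with $e^u=1+\lambda/\mu$, its right-hand side is stationary when $\lambda^2n=X$ and $\lambda^2k=Y$. Writing a dot for $d/du$, we have $\dot X=1-e^{-u}$ and $\dot Y=e^u-1$, so
\begin{equation}\label{eq:XY}
 \dot X=u-X\;,\qquad\dot Y=u+Y\;,\qquad\dot X\dot Y=X+Y\;.
\end{equation}

\begin{lemma}\label{L:Phi}
The map $u\mapsto Y/X$ is a bijection from $(0,\infty)$ onto $(1,\infty)$. Equation \eqref{eq:ode} has exactly one solution on $[1,\infty)$, and at $\alpha=Y/X$ it satisfies
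\[ \Phi(\alpha)=\frac{u^2}{X}\;,\qquad\Phi'(\alpha)=\frac{u}{\dot Y}\;. \]
\end{lemma}

\begin{proof}
The functions $Y/u^2=\int_0^1(1-s)e^{us}\,ds$ and $X/u^2=\int_0^1(1-s)e^{-us}\,ds$ are smooth and positive on $[0,\infty)$, and equal $\frac12$ at $u=0$. The first has positive derivative and tends to infinity, and the second has negative derivative. So $\alpha=Y/X$ increases from $1$ to $\infty$ with $\dot\alpha>0$, and $\varphi=u^2/X$ is a smooth function of $\alpha\ge1$ with $\varphi(1)=2$.

We check that $\varphi$ solves \eqref{eq:ode}. By continuity we may assume $u>0$. By \eqref{eq:XY},
\[ X^2\dot\alpha=X\dot Y-Y\dot X=u(X-Y)+2XY=\dot Y(2X-u\dot X)\;,\qquad X^2\dot\varphi=u(2X-u\dot X)\;, \]
so $\varphi'=u/\dot Y$. Also $1+\alpha=\dot X\dot Y/X$ and $Y\dot X+X\dot Y=u(X+Y)=u\dot X\dot Y$. Hence
\[ \alpha(\varphi')^2-\varphi\varphi'+\frac{\varphi}{1+\alpha}\;=\;\frac{u^2\,(Y\dot X-u\dot X\dot Y+X\dot Y)}{X\dot X\dot Y^2}\;=\;0\;. \]
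The mean of the two roots of the quadratic is $\frac{\varphi}{2\alpha}=\frac{u^2}{2Y}$. Since $Y/u^2$ is increasing, $u\dot Y\ge2Y$, and so $\varphi'$ is the smaller root.

Finally, put $c=\frac{4\alpha}{1+\alpha}$. The square root in \eqref{eq:ode} is not real for $0<\Phi<c$, so by continuity every solution has $\Phi\ge c$. There the right-hand side equals $\frac{2}{1+\alpha}\bigl(1+\sqrt{1-c/\Phi}\bigr)^{-1}$, which decreases in~$\Phi$. Thus $(\Phi-\varphi)^2$ is nonincreasing, and it vanishes at $\alpha=1$.
\end{proof}

\begin{theorem}\label{T:main}
For all $n\ge1$ and $k\ge0$,
\[ F(n,k)\;\le\;e^{2\sqrt{n\Phi(k/n)}}\;. \]
The same bound holds for the expected length of the path constructed by \RAR\ on any AUSO with $n$ states and $2n+k$ actions, from any starting vertex.
\end{theorem}

\begin{proof}
For $k\le n$ we have $n\Phi(k/n)=n+k$, and Corollary~\ref{C:simple} applies. For $k>n$, choose $u>0$ with $Y/X=k/n$, and put $\lambda=\sqrt{X/n}$ and $\mu=\lambda/\dot Y$. Then $\lambda^2n=X$, $\lambda^2N=X+Y=\dot X\dot Y$, and $1+\lambda/\mu=e^u$. By Lemmas~\ref{L:key} and~\ref{L:Phi},
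\[ \ln F(n,k)\;\le\;\frac{X+\dot X+u}{\lambda}\;=\;\frac{2u}{\lambda}\;=\;2\sqrt{\frac{nu^2}{X}}\;=\;2\sqrt{n\Phi(k/n)}\;. \]
The statement about the algorithm follows from Lemma~\ref{L:alg}.
\end{proof}

\section{Concluding remarks}

The exact solution also confirms the conjecture in \cite[Section~7]{Zwi26} that, for $k\le n$, the bound $e^{2\sqrt{n+k}}$ on $F(n,k)$ is tight up to polynomial factors. Expanding the logarithm in Lemma~\ref{L:gf} gives
\[ \sum_{N\ge0}g_N(x)z^N\;=\;\exp\Bigl(\sum_{j\ge1}(1+x+\dots+x^j)\frac{z^j}{j}\Bigr)\;. \]
This formal series is unchanged by $(x,z)\mapsto(1/x,xz)$, so $x^i$ and $x^{N-i}$ have the same coefficient in~$g_N$. If $k\le n$, then $F(n,k)$ includes at least half of the sum $g_N(1)=F(N,0)$ of all the coefficients. Hence
\[ \tfrac12F(n+k,0)\;\le\;F(n,k)\;\le\;F(n+k,0)\;, \]
and it is known that $F(N,0)=\Theta(N^{-1/4}e^{2\sqrt N})$ \cite{LP81,Gar02}.

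This lower bound concerns the recurrence. We do not show that any AUSO forces the algorithm to match Theorem~\ref{T:main}.

\appendix
\section{An explicit estimate of $\Phi(\alpha)$}\label{A:Phi}

Zwick \cite[Lemma~8.1]{Zwi26} makes his theorem explicit by means of the following estimate. We derive it from Lemma~\ref{L:Phi}, so that this form of his result is covered as well.

\begin{lemma}
For $\alpha\ge1$ and $\ell=\ln\frac{1+\alpha}2$, we have $\Phi(\alpha)\le2+\ell+\ln(1+\ell)$.
\end{lemma}

\begin{proof}
Regard $w=e^u/\alpha$ as a function of $\ell\ge0$. It equals $1$ at $\ell=0$. For $\ell>0$, the identities $e^uX=u\dot Y-Y$ and $e^{-u}Y=u\dot X-X$ give
\[ w=\frac{u\dot Y}{Y}-1>1\;,\qquad 1+\frac1w=\frac{u\dot X}{X}\;, \]
where the inequality holds because $Y/u^2$ has positive derivative. By Lemma~\ref{L:Phi} and \eqref{eq:XY}, both $(1+\alpha)\Phi'$ and $\Phi-u$ equal $u\dot X/X$. Thus
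\[ \frac{d\Phi}{d\ell}=1+\frac1w\;,\qquad\Phi=\ln\alpha+\ln w+1+\frac1w\;. \]
Differentiating the second equation and comparing with the first yields
\[ (w-1)\,\frac{dw}{d\ell}\;=\;w-\frac{w^2}{\alpha}\;. \]
Wherever $w<1+\ell$ we have $w^2<(1+\ell)^2\le2e^\ell-1=\alpha$, and hence $dw/d\ell>1$. So $w-1-\ell$ starts at $0$ and increases wherever it is negative, which means that it is never negative. Therefore $d\Phi/d\ell\le1+\frac1{1+\ell}$. Integrating from $\ell=0$, where $\Phi=2$, completes the proof.
\end{proof}

\begin{thebibliography}{MSW96}
\small

\bibitem[BDM26]{BDM26} J\'ulia Balig\'acs, Yann Disser and Nils Mosis. \emph{Finding the sink of an acyclic unique sink orientation takes superpolynomial time}. arXiv:2612.37748, 2026.

\bibitem[BV05]{BV05} Henrik Bj\"orklund and Sergei Vorobyov. \emph{Combinatorial structure and randomized subexponential algorithms for infinite games}. Theoretical Computer Science 349(3):347--360, 2005.

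\bibitem[BV07]{BV07} Henrik Bj\"orklund and Sergei Vorobyov. \emph{A combinatorial strongly subexponential strategy improvement algorithm for mean payoff games}. Discrete Applied Mathematics 155(2):210--229, 2007.

\bibitem[FS09]{FS09} Philippe Flajolet and Robert Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem[G\"ar02]{Gar02} Bernd G\"artner. \emph{The Random-Facet simplex algorithm on combinatorial cubes}. Random Structures and Algorithms 20(3):353--381, 2002.

\bibitem[GMR08]{GMR08} Bernd G\"artner, Walter D. Morris Jr.\ and Leo R\"ust. \emph{Unique sink orientations of grids}. Algorithmica 51(2):200--235, 2008.

\bibitem[HZ15]{HZ15} Thomas Dueholm Hansen and Uri Zwick. \emph{An improved version of the Random-Facet pivoting rule for the simplex algorithm}. Proc.\ 47th STOC, 209--218, 2015.

\bibitem[HZ26]{HZ26} Thomas Dueholm Hansen and Uri Zwick. \emph{An improved randomized algorithm for finding sinks of Acyclic Unique Sink Orientations of the binary hypercube}. arXiv:2610.22546, 2026.

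\bibitem[Kal92]{Kal92} Gil Kalai. \emph{A subexponential randomized simplex algorithm}. Proc.\ 24th STOC, 475--482, 1992.

\bibitem[LP81]{LP81} Vladimir Lifschitz and Boris Pittel. \emph{The number of increasing subsequences of the random permutation}. Journal of Combinatorial Theory, Series A 31(1):1--20, 1981.

\bibitem[Lud95]{Lud95} Walter Ludwig. \emph{A subexponential randomized algorithm for the simple stochastic game problem}. Information and Computation 117(1):151--155, 1995.

\bibitem[MSW96]{MSW96} Ji\v{r}\'i Matou\v{s}ek, Micha Sharir and Emo Welzl. \emph{A subexponential bound for linear programming}. Algorithmica 16(4/5):498--516, 1996.

\bibitem[Ope26]{Ope26} OpenAI. \emph{Turn-based stochastic mean-payoff games in deterministic quasipolynomial time}. Preprint, github.com/openai/math, October 2026.

\bibitem[SW01]{SW01} Tibor Szab\'o and Emo Welzl. \emph{Unique sink orientations of cubes}. Proc.\ 42nd FOCS, 547--555, 2001.

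\bibitem[Zwi26]{Zwi26} Uri Zwick. \emph{Improved subexponential analysis of the Random-Action-Removal algorithm for 2-player turn-based games and non-binary AUSOs}. arXiv:2607.06334, 2026.

\end{thebibliography}

\end{document}
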